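\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\String}{String}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}
\title{Central Extensions of Smooth 2-Groups via Crossed Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schommer-Pries that identifies the symmetric monoidal bicategory of central extensions of a Lie group $G$ by $[pt/A]$ in terms of Segal--Mitchison cohomology. From a flabby resolution of $A$ we build a single strict 2-group $W$ in sheaves. Every extension is equivalent to a sub-2-group of $W$ cut out by a crossed homomorphism, and every morphism between these is isomorphic to a translation of $W$. Composition and Baer sum both become addition. No associator has to be constructed, and no classification of gerbes or higher gerbes is assumed. The existence and uniqueness of the finite-dimensional String 2-group follow.
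\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $n\geq 5$, the 3-connected cover $\String(n)$ of $\Spin(n)$ does not have the homotopy type of a finite-dimensional Lie group. Schommer-Pries \cite{SP11} showed that it does have a finite-dimensional model as a \emph{smooth 2-group}, a weak group object in the bicategory of Lie groupoids and bibundles. The model is a central extension of $\Spin(n)$ by $[pt/S^1]$. Its existence and uniqueness come from a general classification of such extensions, and the purpose of this paper is to simplify the proof of that classification.

\subsection*{What Is the Classification?}

Central extensions of $G$ by $[pt/A]$ form a bicategory $\Ext(G;[pt/A])$, which is symmetric monoidal under Baer sum. For an abelian group $M$, we write $M$, $M[1]$ and $M[2]$ for the symmetric monoidal bicategories having $M$ as their objects, 1-morphisms or 2-morphisms respectively, and trivial otherwise.

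\begin{theorem}[{\cite[Theorems 1 and 99]{SP11}}]\label{thm:main}
For every Lie group $G$ and every abelian Lie group $A$ with trivial $G$-action, there is an equivalence of symmetric monoidal bicategories
\[
\Ext(G;[pt/A])\simeq H^3_{\SM}(G;A)\times H^2_{\SM}(G;A)[1]\times H^1_{\SM}(G;A)[2],
\]
where $H^*_{\SM}$ is smooth Segal--Mitchison cohomology. The induced bijection between isomorphism classes of extensions and $H^3_{\SM}(G;A)$ is natural in $G$ and $A$.
\end{theorem}

\begin{corollary}[{\cite[Theorems 2 and 100]{SP11}}]\label{cor:string}
Let $n\geq5$. The group $H^i_{\SM}(\Spin(n);S^1)\cong H^{i+1}(B\Spin(n);\Z)$ vanishes for $i=1,2$ and is infinite cyclic for $i=3$. The extensions in any given class form a contractible bicategory. Those whose class is a generator are models for $\String(n)$: their geometric realizations are 3-connected covers of $\Spin(n)$.
\end{corollary}

\subsection*{Earlier Proofs and Related Constructions}

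The proof in \cite{SP11} starts from a \v Cech cocycle on a good simplicial cover of $BG_\bullet$. Its three components are turned into a Lie groupoid, a multiplication bibundle and an associator. Similar constructions treat 1- and 2-morphisms, and local trivializations lead back to cochains. A second route passes through multiplicative gerbes. These are classified up to equivalence in \cite[Proposition 1.7]{Bry00}, on the basis of a theorem of Brylinski and McLaughlin, and are compared with extensions in \cite{Wal12,TD23}. A third route deloops the extension in an $\infty$-topos and applies the classification of higher gerbes; see \cite[\S7.2.2]{Lur09}, \cite{NSS15} and \cite[\S4.4.6]{Sch13}, and also the earlier work of Breen \cite{Bre94}. There the work is done by the delooping and classification theorems.

The ingredients of our proof have precedents. Representing third cohomology by crossed modules is classical \cite{MW50,Hol79,Hue80}, as is dimension shifting. Our resolution is modelled on Segal's \cite{Seg70}, with Godement's discontinuous sections \cite{God58} in place of the contractible group $EA$. The stack of a two-term complex is due to Deligne \cite[\S1.4]{Del73}. Wagemann and Wockel \cite{WW15} attach topological crossed modules to third cohomology classes. The closest construction is that of Blanco, Uribe and Waldorf \cite[\S\S1--2]{BUW20}. They describe topological gerbes as pullbacks of $EBA\to B^2A$ modulo $EA$, with morphisms given by translation. We use the same formulas with a $G$-equivariant resolution, which makes the multiplication strict.

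\subsection*{Method and Outline}

Let $0\to A\to I^0\to I^1\to J\to0$ be the beginning of a suitably acyclic resolution of $A$ by sheaves of $G$-modules. The crossed module $I^0\to I^1\rtimes G$ is a strict 2-group $W$. A crossed homomorphism from $G$ to $J$ cuts out an extension inside $W$, one to $I^1$ translates $W$, and one to $I^0$ gives a 2-morphism between translations. These assignments visibly respect all compositions and sums.

The theorem then reduces to one statement, Proposition~\ref{prop:key}: every extension maps to $W$, uniquely up to translation. Its proof consists of writing a few cocycles as coboundaries. Simplicial covers appear only when we match our complex with the one in \cite{SP11}.

Section~\ref{sec:stacks} restates the definitions in terms of stacks, Section~\ref{sec:cohomology} constructs the resolution, and Section~\ref{sec:classification} proves the theorem and its corollary. No result of \cite{SP11} is used.

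\section{Smooth 2-Groups as Stacks}\label{sec:stacks}

\subsection{Stacks}

Manifolds are finite-dimensional, Hausdorff and paracompact. Sheaves and stacks live on the site of manifolds with open covers, or equivalently with surjective submersions. Stacks are categories fibred in groupoids, and a manifold is identified with the sheaf it represents. For a surjective submersion $U\to X$, the $r$-fold fibre product is written $U^{[r]}$.

We use the standard fact that Lie groupoids and bibundles form a bicategory equivalent, compatibly with products, to the full 2-category of stacks presented by Lie groupoids \cite{Pro96,Ler10}. For a stack $Y$, let $\pi_0Y$ be the sheafification of its presheaf of isomorphism classes. A functor \emph{kills automorphisms} if it sends every automorphism in a fibre to an identity.

\begin{lemma}\label{lem:descent}
Let $Y$ and $K$ be stacks, and suppose that $\pi_0Y$ is a manifold $X$. The pullback $K(X)\to\Fun(Y,K)$ is fully faithful, and its essential image consists of the functors that kill automorphisms.
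\end{lemma}

\begin{proof}
Such functors, and the transformations between them, factor uniquely through the fibred category obtained from $Y$ by identifying parallel arrows over the same smooth map. This fibred category is equivalent to the presheaf of isomorphism classes, so its stackification is $X$.
\end{proof}

\subsection{Central Extensions}

A \emph{2-group stack} is a monoidal stack $E$ for which $(x,y)\mapsto(x,x\otimes y)$ is an equivalence. It is a \emph{smooth 2-group} if it is presented by a Lie groupoid. Homomorphisms are monoidal functors, and 2-homomorphisms are monoidal transformations.

Let $\pi_1E$ be the sheaf $\Aut(1)$. The map $t\mapsto t\otimes1_x$ identifies $\pi_1E$ with $\Aut(x)$, naturally in $x$. The conjugation action of $\pi_0E$ on $\pi_1E$ is given by $1_x\otimes t=(x\cdot t)\otimes1_x$.

\begin{definition}[\cite{SP11}]
An \emph{extension} is a smooth 2-group $E$ with homomorphisms $f\colon[pt/A]\to E$ and $E\to G$, and a trivialization of their composite, such that $E$ is a principal $[pt/A]$-bundle over $G$. It is \emph{central} if the conjugation action is trivial once the smooth structures are forgotten. A 1-morphism is an equivalence of 2-groups, with compatible 2-homomorphisms relating it to the maps from $[pt/A]$ and to $G$. A 2-morphism is a 2-homomorphism that respects these data.
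\end{definition}

\begin{lemma}\label{lem:dictionary}
The bicategory $\Ext(G;[pt/A])$ is equivalent to the following 2-category. Its objects are 2-group stacks $E$ with trivial conjugation action and with identifications $\pi_0E=G$ and $\pi_1E=A$. Its 1-morphisms are the homomorphisms inducing the identity on $G$ and on $A$. Its 2-morphisms are all 2-homomorphisms.
\end{lemma}

\begin{proof}
A homomorphism $E\to G$ amounts to a homomorphism $\pi_0E\to G$, and 2-cells between maps to $G$ are equalities. The stack $[pt/A]$ is the stackification of a presheaf of groupoids with one object. A homomorphism $f$ therefore amounts to a homomorphism $A\to\pi_1E$. Indeed, a 2-homomorphism $f\Rightarrow f'$ has a prescribed component at the unit, so it is unique, and it exists exactly when the two maps $A\to\pi_1E$ agree. Thus the auxiliary 2-cells in the definition are conditions rather than data, and every 2-homomorphism respects them.

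If $E$ is a principal bundle, it is locally $[pt/A]\times U$, so $\pi_0E\to G$ and $A\to\pi_1E$ are isomorphisms. Conversely, suppose that these are isomorphisms for a 2-group stack $E$. Choose an open cover $U\to G$ with a lift $s\colon U\to E$. The equivariant functor $[pt/A]\times U\to E|_U$ given by $(y,z)\mapsto f(y)\otimes s(z)$ is an isomorphism on $\pi_0$ and on automorphism sheaves. Hence it is an equivalence, and $E$ is a principal bundle. Moreover $P=U\times_EU$ is an $A$-torsor over $U^{[2]}$, hence a manifold, and the Lie groupoid $P\rightrightarrows U$ presents $E$. So smoothness is automatic.

In the same way, a homomorphism inducing the identity on $G$ and $A$ is automatically an equivalence. Finally, conjugation is a smooth map $G\times A\to A$, so its triviality can be tested on points.
\end{proof}

We use this description from now on. Mac Lane's strictification \cite[XI.3]{ML98} applies verbatim over a base, taking finite lists of objects over $X$ as the new objects over $X$. We may therefore assume that our 2-group stacks are \emph{strict}, meaning that $\otimes$ is strictly associative and unital.

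The \emph{pushout} of $E$ along a homomorphism $\varphi$ of coefficient groups is the extension receiving a universal homomorphism from $E$, over $G$, that induces $\varphi$ on $\pi_1$. The \emph{Baer sum} of $E_1,\dots,E_n$ is the pushout of $E_1\times_G\dots\times_GE_n$ along the addition $A^n\to A$. Its coherence data are supplied by this universal property.

\section{Cohomology and Crossed Homomorphisms}\label{sec:cohomology}

\subsection{A Flabby Resolution}

A \emph{$G$-module} is a sheaf of abelian groups $M$ with an action of the sheaf $G$. The groups $M(G^q)$ form a complex under
\begin{equation}\label{eq:delta}
\begin{split}
(\delta f)(g_1,\dots,g_{q+1})={}&g_1\cdot f(g_2,\dots,g_{q+1})+\sum_{i=1}^q(-1)^if(\dots,g_ig_{i+1},\dots)\\
&+(-1)^{q+1}f(g_1,\dots,g_q).
\end{split}
\end{equation}
The group of \emph{crossed homomorphisms} is $\Der(G,M)=\ker(\delta\colon M(G)\to M(G^2))$.

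Let $SM(X)$ be the product of the stalks of $M|_{G\times X}$ at all points of $G\times X$. Families of germs pull back along smooth maps. Hence $SM$ is a sheaf, and we may write its sections as functions $s(h)$ of a variable $h\in G$, with every substitution understood as a pullback. It is a $G$-module under $(g\cdot s)(h)=s(hg)$, and $m\mapsto(h\mapsto h\cdot m)$ embeds $M$ in it as a submodule.

\begin{lemma}\label{lem:acyclic}
Let $I=SM$.
\begin{enumerate}
\item[(a)] The sheaf $I$ is flabby on every manifold. In particular, $I$-torsors are trivial, and for every surjective submersion $U\to X$ the \v Cech complex $0\to I(X)\to I(U)\to I(U^{[2]})\to\cdots$ is exact.
\item[(b)] The complex $I(G^\bullet)$ is exact in positive degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Restriction to an open subset is a projection of products, hence surjective. As $X$ runs through its open subsets, the \v Cech complex becomes a bounded below complex of flabby sheaves. This complex is exact because a local section of $U\to X$ contracts it, so its complex of global sections is exact.

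(b) For $f\in I(G^q)$ with $q\geq1$, put $k(g_1,\dots,g_{q-1})(h)=f(h,g_1,\dots,g_{q-1})(1)$. Expanding \eqref{eq:delta} gives
\[
(\delta f)(h,g_1,\dots,g_q)(1)=(f-\delta k)(g_1,\dots,g_q)(h).
\]
So $\delta f=0$ implies $f=\delta k$.
\end{proof}

Set $I^0=SA$ and $I^1=S(I^0/A)$, and continue by applying $S$ to successive cokernels. This gives a resolution by $G$-modules
\[
0\to A\to I^0\xrightarrow{d}I^1\xrightarrow{d}I^2\xrightarrow{d}\cdots
\]
that is covariant in $A$ and contravariant in $G$. Let $J\subset I^2$ be the kernel of $d$, which is also the image of the sheaf $I^1$. Our three-term complex is
\[
D^0=\Der(G,I^0)\xrightarrow{d}D^1=\Der(G,I^1)\xrightarrow{d}D^2=\Der(G,J).
\]
It is the truncation of $\Der(G,I^\bullet)$ in degrees at most $2$.

\subsection{Segal--Mitchison Cohomology}

The smooth Segal--Mitchison group $H^n_{\SM}(G;A)$ is the cohomology of the simplicial manifold $BG_\bullet$ with coefficients in the sheaf $A$ \cite[Definition 1.1]{Bry00}. It can be computed from any resolution whose terms are acyclic on each $G^q$, or from the \v Cech double complex $A(U_q^{[r+1]})$ of a good simplicial cover $U_\bullet\to BG_\bullet$ \cite[\S1]{Bry00}. The second description is the one used in \cite{SP11}. The part $q\geq1$ of that double complex, truncated at total degree $3$, is a three-term complex $C^1_{\SM}\to C^2_{\SM}\to Z^3_{\SM}$.

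\begin{lemma}\label{lem:cohomology}
There are natural isomorphisms $H^p(D)\cong H^{p+1}_{\SM}(G;A)$ for $p=0,1,2$. Moreover, $D$ is joined to $C^1_{\SM}\to C^2_{\SM}\to Z^3_{\SM}$ by natural quasi-isomorphisms of three-term complexes.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:acyclic}(a), the double complex $I^p(G^q)$ computes $H^*_{\SM}(G;A)$. The only cohomology of its column $q=0$ is $A$ in degree zero, and $\delta$ vanishes on $A$ because the action is trivial. Deleting this column therefore leaves the cohomology unchanged in positive degrees. By Lemma~\ref{lem:acyclic}(b), the inclusion of $\Der(G,I^\bullet)$, shifted up by one degree, into the remaining total complex is a quasi-isomorphism.

For the second claim, map both the shifted $\Der(G,I^\bullet)$ and the \v Cech complex to the total complex of $I^p(U_q^{[r+1]})$, always with $q\geq1$. The first map is a quasi-isomorphism by Lemma~\ref{lem:acyclic}. The second is one because $A$, being built from vector spaces and discrete groups, has no higher cohomology on contractible manifolds. Now truncate.
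\end{proof}

\subsection{Three-Term Complexes}

Any complex $D^0\to D^1\to D^2$ of abelian groups defines a strict symmetric monoidal 2-category $\bD$. Its objects are the elements $c\in D^2$, its 1-morphisms are $b\colon c\to c+db$ for $b\in D^1$, and its 2-morphisms are $a\colon b\Rightarrow b+da$ for $a\in D^0$. All compositions, and the monoidal product, are given by addition.

The homotopy groups $\pi_0,\pi_1,\pi_2$ of $\bD$ are $H^2(D),H^1(D),H^0(D)$. A quasi-isomorphism thus induces a symmetric monoidal functor that is a biequivalence. Any such functor is an equivalence of symmetric monoidal bicategories \cite{Gur12}.

\begin{lemma}\label{lem:split}
There is a symmetric monoidal equivalence $\bD\simeq H^2(D)\times H^1(D)[1]\times H^0(D)[2]$ inducing the identity on $\pi_0$.
\end{lemma}

\begin{proof}
For $p=1,2$, choose a free resolution $0\to R^p\to L^p\to H^p(D)\to0$. Let $Q$ be the direct sum of $H^0(D)$, in degree $0$, and the complexes $R^p\to L^p$, in degrees $p-1$ and $p$. It maps to the cohomology of $D$ by a quasi-isomorphism. It also maps to $D$ by one: include $H^0(D)$ in $D^0$, lift $L^p$ to the cocycles in $D^p$, and lift the resulting map from $R^p$ to the coboundaries through $D^{p-1}$.
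\end{proof}

\section{Classifying Central Extensions}\label{sec:classification}

\subsection{A Strict 2-Group}

Let $K(X)$ be the groupoid with objects $v\in I^1(X)$ and with an arrow $u\colon v\to v+du$ for each $u\in I^0(X)$. Then $K$ is a stack. Its arrows clearly glue. A descent datum for $U\to X$ consists of $v\in I^1(U)$ and a \v Cech cocycle $u\in I^0(U^{[2]})$. By Lemma~\ref{lem:acyclic}(a) it is isomorphic to a datum with $u=0$, and then $v$ glues.

Let $W=K\rtimes G$ be the stack $K\times G$ with the product
\[
(v,g)(v',g')=(v+g\cdot v',\,gg')
\]
on objects, and with the same formula on arrows. This is a strict 2-group stack. We have $\pi_0W=J\rtimes G$, via $(v,g)\mapsto(dv,g)$, and $\pi_1W=A$, with trivial conjugation action. The three terms of $D$ now have direct meanings.
\begin{itemize}
\item An element $c\in D^2$ is a splitting $g\mapsto(c(g),g)$ of $\pi_0W\to G$. Its preimage is the full sub-2-group
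\[
E_c=\{(v,g):dv=c(g)\}\subset W.
\]
Since $\pi_0E_c=G$ and $\pi_1E_c=A$, this is a central extension by Lemma~\ref{lem:dictionary}.
\item An element $b\in D^1$ gives the \emph{translation} $T_b(v,g)=(v+b(g),g)$, which leaves the $I^0$-component of each arrow unchanged. The equation $b(gg')=b(g)+g\cdot b(g')$ says that $T_b$ is a strict automorphism of $W$. It carries $E_c$ to $E_{c+db}$.
\item An element $a\in D^0$ gives a transformation $T_b\Rightarrow T_{b+da}$ with components $a(g)$. The equation $\delta a=0$ says that it is monoidal.
\end{itemize}
We have $T_bT_{b'}=T_{b+b'}$, and both compositions of transformations add the components. So these assignments form a strict 2-functor
\[
\Phi\colon\bD\to\Ext(G;[pt/A]).
\]

\subsection{Homomorphisms into $W$}

\begin{proposition}\label{prop:key}
Let $E$ be a strict 2-group stack with $\pi_0E=G$. All homomorphisms below are over $G$.
\begin{enumerate}
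\item[(i)] If $E$ is a central extension by $[pt/A]$, there is a homomorphism $E\to W$ inducing the identity on $\pi_1=A$.
\item[(ii)] If two homomorphisms $F,F'\colon E\to W$ agree on $\pi_1$, then $F'\cong T_bF$ for some $b\in D^1$.
\item[(iii)] For any homomorphism $F\colon E\to W$ and any $b,b'\in D^1$, the 2-homomorphisms $T_bF\Rightarrow T_{b'}F$ are exactly the elements $a\in D^0$ with $b'=b+da$.
\end{enumerate}
\end{proposition}

We first construct the functor in (i) without regard to the multiplication.

\begin{lemma}\label{lem:functor}
Every central extension $E$ admits a functor $F\colon E\to K$ with $F(t\otimes1_x)=t$ for all objects $x$ and all sections $t$ of $A$.
\end{lemma}

\begin{proof}
Present $E$ by $P\rightrightarrows U$, as in the proof of Lemma~\ref{lem:dictionary}. Composition in $P$ satisfies $(te)(t'e')=(t+t')(ee')$. The maps $u\colon P\to I^0$ with $u(te)=t+u(e)$ form an $I^0$-torsor over $U^{[2]}$, so a global one exists.

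The defect $u(e)-u(ee')+u(e')$ is invariant under $A\times A$, so it descends to $U^{[3]}$, where it is a \v Cech cocycle. By Lemma~\ref{lem:acyclic}(a) it is a coboundary. After subtracting a section over $U^{[2]}$ from $u$, we thus have $u(ee')=u(e)+u(e')$.

Now $du$ is $A$-invariant and additive, so it is a \v Cech 1-cocycle with values in $I^1$. By the same lemma there is $v\in I^1(U)$ with $du(e)=v(y')-v(y)$ for all $e\colon y\to y'$. The pair $(v,u)$ is a functor from $P\rightrightarrows U$ to $K$, and it extends to $E$ because $K$ is a stack. The required identity holds for objects coming from $U$, and every object is locally isomorphic to one of these.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Consider the groupoids $\Fun(E^q,K)$. Their objects and their arrows can be added pointwise. We denote an arrow by its family of components, which lie in $I^0$, so that composition is also written as addition. Let objects of $E$ act on $K$ through their images in $G$. Formula \eqref{eq:delta} then defines additive functors
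\[
\delta\colon\Fun(E^q,K)\to\Fun(E^{q+1},K).
\]
Since $E$ is strict, $\delta\delta=0$ on objects and on arrows. By Lemma~\ref{lem:descent}, $K(G^q)$ is a full subgroupoid of $\Fun(E^q,K)$, compatibly with $\delta$, and every functor that kills automorphisms is isomorphic to one of its objects.

In this notation, a homomorphism $E\to W$ over $G$ is a pair
\[
F\in\Fun(E,K),\qquad\mu\colon\delta F\to0,\qquad\text{with }\delta\mu=0.
\]
Here $\mu(x,y)$ is the constraint $F(x)+x\cdot F(y)\to F(x\otimes y)$, and $\delta\mu=0$ is its associativity axiom. The unit constraint is forced to be $-\mu(1,1)$, and the unit axioms are the equations $\delta\mu(1,1,x)=\delta\mu(x,1,1)=0$. A 2-homomorphism $(F,\mu)\Rightarrow(F',\mu')$ is an arrow $\theta\colon F\to F'$ with $\mu=\mu'+\delta\theta$; the case $x=y=1$ gives its compatibility with units. Composing $(F,\mu)$ with $T_b$ gives $(F+b,\mu)$.

(i) Take $F$ from Lemma~\ref{lem:functor}. By centrality, the tensor product of the automorphisms $t\otimes1_x$ and $t'\otimes1_y$ is $(t+t')\otimes1_{x\otimes y}$. So $\delta F$ sends this pair to $t'-(t+t')+t=0$, and hence kills automorphisms. Choose $m\in I^1(G^2)$ and an arrow $\mu\colon\delta F\to m$.

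The arrow $\delta\mu\colon0\to\delta m$ joins two objects of $K(G^3)$, so it is an element of $I^0(G^3)$. It is a cocycle, since $\delta\delta\mu=0$. By Lemma~\ref{lem:acyclic}(b) it equals $\delta\beta$ for some $\beta\in I^0(G^2)$. Replace $(m,\mu)$ by $(m-d\beta,\mu-\beta)$. Then $\delta\mu=0$, and consequently $\delta m=0$. By Lemma~\ref{lem:acyclic}(b) again, $m=\delta b$ for some $b\in I^1(G)$. The pair $(F-b,\mu)$ is the required homomorphism.

(ii) Let $\mu$ and $\mu'$ be the constraints of $F$ and $F'$. Naturality of $\mu$ gives $F(t\otimes1_x)=F(t)$ for $t$ in $\pi_1E$, and likewise for $F'$. So $F'-F$ kills automorphisms. Choose $b\in I^1(G)$ and an arrow $\theta\colon F'-F\to b$.

The arrow $\mu'-\mu-\delta\theta\colon\delta b\to0$ joins two objects of $K(G^2)$, so it is an element of $I^0(G^2)$, and it is a cocycle. Write it as $\delta a$ with $a\in I^0(G)$, and replace $(b,\theta)$ by $(b+da,\theta+a)$. Then $\mu'=\mu+\delta\theta$, and consequently $\delta b=0$. Thus $b\in D^1$, and $\theta$ is a 2-homomorphism $(F',\mu')\Rightarrow(F+b,\mu)$.

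(iii) An arrow $F+b\to F+b'$ is the same as an arrow $b\to b'$, that is, an element $a\in I^0(G)$ with $b'=b+da$. It is a 2-homomorphism exactly when $\delta a=0$.
\end{proof}

\subsection{The Equivalence}

\begin{theorem}\label{thm:strict}
The 2-functor $\Phi\colon\bD\to\Ext(G;[pt/A])$ is an equivalence of symmetric monoidal bicategories, natural in $G$ and $A$.
\end{theorem}

\begin{proof}
Let $E$ be as in Proposition~\ref{prop:key}, and let $F\colon E\to W$ be a homomorphism over $G$. On $\pi_0$ it induces a splitting of $J\rtimes G\to G$, that is, an element $c_F\in D^2$ depending only on the isomorphism class of $F$. The homomorphism $F$ lands in $E_c$ exactly when $c=c_F$, and $c_{T_bF}=c_F+db$. Parts (ii) and (iii) of the proposition therefore say that, for each $c\in D^2$, the functor $b\mapsto T_bF$ is an equivalence
\begin{equation}\label{eq:hom}
\bD(c_F,c)\xrightarrow{\ \simeq\ }\{\text{homomorphisms }E\to E_c\text{ over }G\text{ agreeing with }F\text{ on }\pi_1\}.
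\end{equation}

\emph{Biequivalence.} By part (i), every central extension has a morphism to some $E_c$, and this morphism is an equivalence by Lemma~\ref{lem:dictionary}. Applying \eqref{eq:hom} to the inclusions $E_{c'}\subset W$ shows that $\Phi$ is an equivalence on morphism groupoids. Hence $\Phi$ is a biequivalence.

It follows that \eqref{eq:hom} is a universal property: any $F$ exhibits $E_{c_F}$ as the pushout of $E$ along the map that $F$ induces on $\pi_1$.

\emph{Baer sums.} For $n\geq0$, consider the strict homomorphism
\[
\Sigma\colon E_{c_1}\times_G\dots\times_GE_{c_n}\to E_{c_1+\dots+c_n},\qquad(v_1,\dots,v_n,g)\mapsto(v_1+\dots+v_n,g).
\]
It induces addition on $\pi_1$, so it exhibits its target as the Baer sum. The maps $\Sigma$ are strictly associative, commutative and unital. They satisfy $\Sigma\circ(T_{b_1}\times\dots\times T_{b_n})=T_{b_1+\dots+b_n}\circ\Sigma$, and the same holds for 2-morphisms. With these representatives, the Baer sum on the image of $\Phi$ is therefore the addition of $\bD$, and the universal property supplies identities for all the coherence data. Thus $\Phi$ is symmetric monoidal.

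\emph{Naturality.} Homomorphisms $\rho\colon G'\to G$ and $\varphi\colon A\to A'$ induce a map of resolutions $\psi\colon I^\bullet\to I'^\bullet$. The induced map $D\to D'$ is $c\mapsto\psi c\rho$. The strict homomorphism
\[
\rho^*E_c\to E_{\psi c\rho},\qquad(v,g')\mapsto(\psi v,g'),
\]
induces $\varphi$ on $\pi_1$, so it exhibits its target as $\varphi_*\rho^*E_c$. These homomorphisms are strictly compatible with translations, 2-morphisms, sums, and composition of the pairs $(\rho,\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:strict} with Lemmas~\ref{lem:cohomology} and~\ref{lem:split}.
\end{proof}

The second part of Lemma~\ref{lem:cohomology} also yields the natural equivalence between $\Ext(G;[pt/A])$ and the 2-category of the complex $C^1_{\SM}\to C^2_{\SM}\to Z^3_{\SM}$, which is included in \cite[Theorem 99]{SP11}.

\subsection{The String 2-Group}

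The application uses the same standard topology as in \cite{SP11}. The only new point is to read off the gerbe underlying $E_c$.

\begin{proof}[Proof of Corollary~\ref{cor:string}]
Let $G=\Spin(n)$. The sheaf of smooth real functions is fine, so $H^*_{\SM}(G;\R)$ is computed by smooth cochains. It vanishes in positive degrees, by averaging over $G$. For the constant sheaf we have $H^*_{\SM}(G;\Z)=H^*(BG;\Z)$ \cite[Lemma 1.4]{Bry00}. The sequence $\Z\to\R\to S^1$ therefore gives $H^i_{\SM}(G;S^1)\cong H^{i+1}(BG;\Z)$ for $i\geq1$. Since $G$ is 2-connected with $\pi_3G=\Z$, these groups are $0,0,\Z$ for $i=1,2,3$. Contractibility now follows from Theorem~\ref{thm:main}.

Given $c\in D^2$, take a good open cover $\{U_i\}$ of $G$. Choose $v_i\in I^1(U_i)$ with $dv_i=c$, and $u_{ij}\in I^0(U_i\cap U_j)$ with $du_{ij}=v_j-v_i$. Then $\lambda_{ijk}=u_{ij}-u_{ik}+u_{jk}$ is a smooth $S^1$-valued \v Cech cocycle, and it defines a Lie groupoid presenting $E_c$. By construction, $[\lambda]$ is, up to sign, the image of $[c]$ under the edge map
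\[
H^3_{\SM}(G;S^1)\to H^2(G;S^1)
\]
given by restriction to the column $q=1$. The connecting homomorphisms of $\Z\to\R\to S^1$ identify this map, up to sign, with the cohomology suspension $H^4(BG;\Z)\to H^3(G;\Z)$. The suspension is an isomorphism because $G$ is 2-connected.

The nerve of this Lie groupoid is the product of the \v Cech nerve with the nerve of $[pt/S^1]$, twisted by $\lambda$. Its realization is thus the principal $K(\Z,2)$-fibration over $G$ with class $\pm[\lambda]\in H^3(G;\Z)$. When $[c]$ is a generator, the boundary map $\pi_3G\to\pi_2K(\Z,2)$ is an isomorphism, and the total space is the 3-connected cover of $G$.
\end{proof}

\subsection{Concluding Remarks}

The strict model $E_c$ and its finite-dimensional presentation are different groupoids with the same stack. The sheaves $I^0$ and $I^1$ are far from being manifolds. Transporting the product of $E_c$ to the Lie groupoid $P\rightrightarrows U$ produces a multiplication bibundle and an associator, which inherit their coherence from $E_c$. This is why neither had to be written down.

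The argument also applies when $A$ carries a nontrivial smooth action of $G$ and one considers the extensions inducing that action. In the proof of Proposition~\ref{prop:key}(i), the vanishing sum becomes $x\cdot t'-(t+x\cdot t')+t$. In Lemma~\ref{lem:cohomology}, the group $H^0(D)$ becomes $\Der(G,A)$. The resulting bicategory is $H^3_{\SM}(G;A)\times H^2_{\SM}(G;A)[1]\times\Der(G,A)[2]$.

\end{document}
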